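\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[centering,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\renewcommand{\d}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\Ptop}{P_{\mathrm{top}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypN}{Hypothesis HN}
\newtheorem*{hypC}{Hypothesis HC}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

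\title[Conditioned stochastic stability beyond uniform hyperbolicity]{Conditioned stochastic stability of equilibrium states beyond uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove conditioned stochastic stability of equilibrium states for $\mathcal C^1$ maps and continuous potentials, with uniform hyperbolicity replaced by a dominated splitting. If an equilibrium state has Lyapunov exponents whose signs agree with the splitting, then the growth rate of the weighted random process converges to the pressure as the noise vanishes, and its dominant quasi-ergodic measures accumulate only on equilibrium states. Zero exponents are allowed when the noise is centred. No mixing assumption is made. For centred noise, one of the two inequalities behind this result holds for every $\mathcal C^1$ map. The other does not: we construct an Axiom~A diffeomorphism with a cycle whose unique equilibrium state is not selected by the noise.
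\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A chaotic map $T:M\to M$ has many ergodic measures, and Birkhoff's theorem does not say which of them will be observed. Stochastic stability answers this question on attractors, by adding noise of size $\e$ and following the stationary measures as $\e\to0$. Stationary measures usually ignore non-attracting sets. To reach these, Bassols Cornudella, Castro and Lamb \cite{BCL} conditioned the noisy process on staying in a given region, weighted its paths by a function $e^\phi$, and replaced stationary measures by quasi-ergodic ones. They called the zero-noise limit \emph{conditioned stochastically stable} and identified it on uniformly expanding repellers.

Bassols Cornudella and Castro \cite{BC} then treated uniformly hyperbolic sets of $\mathcal C^r$ diffeomorphisms, $r>1$, with H\"older weights. They proved that the limit is the equilibrium state of $\phi-\log|\det DT|_{E^u}|$ in two settings. The first is a neighbourhood of a mixing basic set \cite[Theorem~2.8]{BC}. The second is an Axiom~A diffeomorphism without cycles in which a single, mixing, basic set has maximal pressure \cite[Theorem~2.11]{BC}. Their proof perturbs a spectral gap of the deterministic transfer operator.

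Much earlier, Kifer \cite{Kifer} proved, under hyperbolicity assumptions, that the principal eigenvalue of a small diffusion with a continuous potential tends to a topological pressure, and deduced stability of equilibrium states. Koresski \cite{Koresski} recently allowed degenerate zeros for diffusions on the circle. Without weights or escape, zero-noise limits of some non-uniformly hyperbolic systems are known to satisfy the entropy formula \cite{CY,AT}. For deterministic escape, entropy minus the sum of the positive Lyapunov exponents gives a one-sided bound in great generality \cite{Young,DWY}, and equality can fail \cite{BBS}.

In this paper we remove uniform hyperbolicity from the stability theorems of \cite{BC}, together with the H\"older, mixing and distinct-pressure assumptions. We also show that the no-cycle assumption cannot be removed.

\subsection{Conditioned Markov processes}

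Let $X=X^\e$ be a Markov chain on $M$, let $Y\subset M$ be compact and let $\phi:M\to\R$ be continuous. Put $\tau=\inf\{n\ge0:X_n\notin Y\}$ and $S_n\phi=\sum_{i<n}\phi(X_i)$. The annealed transfer operator acts on the space $\mathcal F_b(Y)$ of bounded measurable functions by
\[
\calP_{\e,\phi}f(x)=e^{\phi(x)}\,\E_x[f(X_1)\1_Y(X_1)].
\]
Its spectral radius $\lambda_\e(\phi)=\lim_n\|\calP_{\e,\phi}^n1\|_\infty^{1/n}$ is the \emph{growth rate}. Conditioning the weighted process on survival means forming
\[
\E^\phi_x[Z\mid\tau>n]=\frac{\E_x[Z\,e^{S_n\phi}\1_{\{\tau>n\}}]}{\E_x[e^{S_n\phi}\1_{\{\tau>n\}}]}.
\]
The denominator is $\calP^n_{\e,\phi}1(x)$. The subscript $\Leb$ in place of $x$ means that numerator and denominator are both integrated over $Y$. We write $\mathcal E_n=\frac1n\sum_{i<n}\delta_{X_i}$.

\begin{definition}
A probability measure $\nu$ on $Y$ is \emph{quasi-ergodic} if, for each $h\in\mathcal F_b(Y)$, we have $\E_x^\phi[\mathcal E_n(h)\mid\tau>n]\to\nu(h)$ for $\nu$-almost every $x$. It is \emph{dominant} if, in addition, $\limsup_n(\calP_{\e,\phi}^n1(x))^{1/n}=\lambda_\e(\phi)>0$ on a set of positive $\nu$-measure.
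\end{definition}

The measures in \cite[Theorems~2.8 and~2.11]{BC} are dominant. Indeed, they have the form $g_\e\mu_\e$ with $\calP_{\e,\phi}g_\e=\lambda_\e g_\e$, and $\calP_{\e,\phi}^n1\ge\lambda_\e^ng_\e/\|g_\e\|_\infty$.

\subsection{Conditioned stochastic stability}

Let $\Sigma^+(\mu)$ be the integral of the sum of the positive Lyapunov exponents of an invariant measure $\mu$. The results above suggest a statement with no hyperbolicity assumption at all:
\begin{equation}\label{eq:guess}
\lim_{\e\to0}\log\lambda_\e(\phi)=\sup_\mu\Big\{h_\mu(T)+\int\phi\,\d\mu-\Sigma^+(\mu)\Big\},
\end{equation}
with dominant quasi-ergodic measures accumulating only on maximisers. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item For centred noise, the inequality ``$\ge$'' holds, with a lower limit, for every $\mathcal C^1$ map (Theorem~\ref{thm:bounds} and Proposition~\ref{prop:centred}).
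\item The whole statement holds when there is a dominated splitting whose pressure is realised by measures with exponents of the matching signs (Theorem~\ref{thm:main}).
\item The whole statement is false in general, even for $\mathcal C^\infty$ Axiom~A diffeomorphisms (Theorem~\ref{thm:cycle}).
\end{enumerate}
We use no spectral gap for the deterministic map. In return, we do not obtain the uniqueness of the quasi-ergodic measure at fixed $\e$ proved in \cite{BC}. Our conclusions apply to all dominant ones.

Several ingredients come from earlier work. Passing from eigenvalues to measures by convexity follows \cite{Kifer}. The upper bound adapts to random orbits the volume estimates under domination of \cite{CCE,CYZ}. The lower bound for hyperbolic measures adapts Katok's horseshoe construction \cite{Katok}, in its dominated $\mathcal C^1$ form \cite{Gelfert}. The bound for centred noise rests on a different argument, a small-ball estimate for arbitrary sequences of matrices (Lemma~\ref{lem:ball}).

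Section~\ref{sec:setup} states the results and gives examples. Section~\ref{sec:qem} constructs dominant quasi-ergodic measures. Section~\ref{sec:volume} contains the estimates that use domination, and Section~\ref{sec:centred} those that use centred noise. The theorems are proved in Section~\ref{sec:proofs}. The standard results we quote are listed in Appendix~\ref{sec:app}.

\section{Setup, results and examples}\label{sec:setup}

\subsection{The deterministic dynamics}

Let $M$ be a closed Riemannian manifold of dimension $d$ with volume $\Leb$, and let $T:M\to M$ be a $\mathcal C^1$ local diffeomorphism. We write $S_ng(x)=\sum_{i<n}g(T^ix)$ for deterministic Birkhoff sums.

A \emph{$\delta$-chain} is a sequence with $\dist(Tx_i,x_{i+1})\le\delta$. Let $\calR$ be the set of points that lie, for every $\delta>0$, on a closed $\delta$-chain contained in $Y$. This set is compact, satisfies $T(\calR)=\calR$, and carries every invariant probability measure on $Y$. We assume throughout that
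\[
\emptyset\ne\calR\subset\operatorname{int}Y.
\]
Invariant measures and the pressure $\Ptop$ always refer to $T|_\calR$.

Let $E\subset T_\calR M$ be a continuous subbundle, of locally constant dimension, with $DT(E_x)=E_{Tx}$. Denote by $\overline{DT}$ the induced map on the quotient $T_\calR M/E\cong E^\perp$, and set
\[
a_L(x)=\|DT^L|_{E_x}\|,\qquad b_L(x)=\big\|\big(\overline{DT^L}_x\big)^{-1}\big\|^{-1},\qquad \psi_E=\log|\det\overline{DT}|.
\]
Where $E_x=0$ we put $a_L=0$. Where $E_x=T_xM$ we put $b_L=2+2a_L$ and $\psi_E=0$.

\begin{definition}
The bundle $E$ is \emph{dominated} if $a_L\le b_L/2$ on $\calR$ for some $L\ge1$, and hence for all its multiples. A \emph{geometric potential} is a convex combination of functions $\psi_E$ with $E$ dominated. An ergodic measure is \emph{$E$-hyperbolic} if its Lyapunov exponents are negative on $E$ and positive on the quotient.
\end{definition}

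If $E\oplus E'$ is a dominated splitting of a diffeomorphism, then $E$ is dominated and $\psi_E$ is cohomologous to $\log|\det DT|_{E'}|$. The bundles $0$ and $T_\calR M$ are always dominated.

The exponents of $DT$ are those on $E$ together with those on the quotient. Hence $\int\psi_E\,\d\mu\le\Sigma^+(\mu)$, with equality exactly when the exponents are almost everywhere $\le0$ on $E$ and $\ge0$ on the quotient. Define
\[
\Sigma^*(\mu)=\sup_{E\text{ dominated}}\int\psi_E\,\d\mu,\qquad I(\mu)=\Sigma^*(\mu)-h_\mu(T)
\]
for invariant $\mu$, and $I(\mu)=+\infty$ for all other probability measures on $Y$. Finally, put
\[
\underline P=\sup_{\mu\text{ invariant}}\Big\{h_\mu(T)+\int\phi\,\d\mu-\Sigma^+(\mu)\Big\},\qquad
\overline P=\sup_\mu\Big\{\int\phi\,\d\mu-I(\mu)\Big\}.
\]
By the variational principle, every geometric potential $\psi$ satisfies
\begin{equation}\label{eq:order}
\underline P\le\overline P\le\Ptop(\phi-\psi).
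\end{equation}

\subsection{The random perturbations}

For each small $\e>0$, let $X_{n+1}=T_{\w_n}(X_n)$, where the $T_{\w_n}$ are i.i.d.\ random $\mathcal C^1$ maps. Write $T^n_\w=T_{\w_{n-1}}\circ\dots\circ T_{\w_0}$. We always assume the following.

\begin{hypN}
As $\e\to0$, $\sup_\w\dist_{\mathcal C^1}(T_\w,T)\to0$. The law of $X_1$ under $\P_x$ has a density bounded by a constant $D_\e$ independent of $x$. The function $x\mapsto\E_x[f(X_1)]$ is continuous for every bounded measurable $f$.
\end{hypN}

The perturbations of \cite{BC} satisfy HN; see \cite[Proposition~3.5]{BCL}. To deal with zero exponents we need more.

\begin{hypC}
In addition, $T_{\w_n}=F(\e\zeta_n,\cdot)$, where $F:\R^m\times M\to M$ is $\mathcal C^1$, $F(0,\cdot)=T$, and $\partial_\w F(0,x)$ is onto for every $x$. The $\zeta_n$ are i.i.d., bounded and of mean zero. Their law does not depend on $\e$ and has a density bounded below by a positive constant near $0$.
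\end{hypC}

Additive noise that is uniform on $[-\e,\e]^d$ is the basic example.

\subsection{Main results}

The first theorem makes no assumption on the dynamics beyond those above.

\begin{theorem}[Bounds on the growth rate]\label{thm:bounds}
Assume HN and let $\phi$ be continuous.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda_\e(\phi)>0$, there is a dominant quasi-ergodic measure.
\item If $\e_k\to0$ and dominant quasi-ergodic measures $\nu_{\e_k}$ converge weak-$^*$ to $\nu$, then
\[
\limsup_k\log\lambda_{\e_k}(\phi)\le\int\phi\,\d\nu-I(\nu).
\]
In particular, $\limsup_{\e\to0}\log\lambda_\e(\phi)\le\overline P$.
\item If $E$ is dominated and $\mu$ is $E$-hyperbolic, then
\[
\liminf_{\e\to0}\log\lambda_\e(\phi)\ge h_\mu(T)+\int(\phi-\psi_E)\,\d\mu.
\]
\item Under HC, $\liminf_{\e\to0}\log\lambda_\e(\phi)\ge\underline P$.
\end{enumerate}
\end{theorem}

Conditioned stochastic stability follows when these bounds meet.

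\begin{theorem}[Conditioned stochastic stability]\label{thm:main}
Assume HN. Let $\phi$ be continuous, let $\psi$ be a geometric potential, and put $P=\Ptop(\phi-\psi)$. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\psi=\psi_E$, and $P$ is the supremum of $h_\mu(T)+\int(\phi-\psi)\,\d\mu$ over $E$-hyperbolic measures;
\item HC holds and $P=\underline P$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\roman*)]
\item $\log\lambda_\e(\phi)\to P$ as $\e\to0$.
\item Dominant quasi-ergodic measures $\nu_\e$ exist for all small $\e$, and all their accumulation points as $\e\to0$ are equilibrium states of $\phi-\psi$. If the equilibrium state is unique, then $\nu_\e$ converges to it.
\item For every weak-$^*$ open set $\mathcal V$ containing the equilibrium states of $\phi-\psi$, there is $c>0$ such that, for each small $\e$ and all large $n$,
\[
\P^\phi_{\Leb}[\mathcal E_n\notin\mathcal V\mid\tau>n]\le e^{-cn}.
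\]
\end{enumerate}
\end{theorem}

Condition (a) holds as soon as \emph{one} equilibrium state of $\phi-\psi_E$ is $E$-hyperbolic. For centred noise, (b) holds as soon as one equilibrium state $\mu$ of $\phi-\psi$ has $\int\psi\,\d\mu=\Sigma^+(\mu)$. Some such condition is necessary.

\begin{theorem}[Failure in the presence of a cycle]\label{thm:cycle}
There are a $\mathcal C^\infty$ Axiom~A diffeomorphism $T$ of $M=Y=\mathbb S^2\times\mathbb S^1$, a $\mathcal C^\infty$ function $\phi$, and a smooth perturbation satisfying HC with $\zeta_n$ uniform on a cube, such that:
\begin{enumerate}[label=(\roman*)]
\item on the non-wandering set, $\phi-\log|\det DT|_{E^u}|$ has pressure $\underline P=\frac14\log2$, and its unique equilibrium state is the Dirac mass at an isolated saddle $z$;
\item $\log\lambda_\e(\phi)\to\overline P=\frac12\log2$;
\item every accumulation point of dominant quasi-ergodic measures is carried by four saddles different from $z$, and gives mass $\frac12$ to each of two pairs of different index.
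\end{enumerate}
\end{theorem}

This example satisfies Hypothesis HG1 of \cite{BC}, with $\mathcal A=\emptyset$, except for the absence of cycles. It disproves \eqref{eq:guess} and shows that the upper bound $\overline P$ can be attained when $\underline P<\overline P$. We do not determine the limit in general when $\underline P<\overline P$.

\begin{remark}
Centring cannot be dropped from Theorem~\ref{thm:bounds}(iv). Let $T(x)=x+x^2$ near $Y=[-\frac14,\frac14]$ and $\phi=0$, so that $\calR=\{0\}$ and $\underline P=0$. Add noise $\e\zeta$ with $\E\zeta>0$. The function $u(x)=e^{-sx/\e}$ satisfies $\calP_{\e,0}u\le\E[e^{-s\zeta}]u$. For small $s>0$ this gives $\lambda_\e(0)\le\E[e^{-s\zeta}]<1$ for every $\e$.
\end{remark}

\subsection{Examples}

\subsubsection{Uniformly hyperbolic sets}
If $\calR$ is hyperbolic, then (a) holds with $E=E^s$ for every continuous $\phi$. This is the case when $Y$ is the closure of an isolating neighbourhood of a basic set. It is also the case when $Y$ is the complement of a trapping region of an Axiom~A diffeomorphism without cycles. Theorem~\ref{thm:main} therefore contains \cite[Theorems~2.8 and~2.11]{BC} for continuous weights, and extends them to $\mathcal C^1$ maps, to non-mixing basic sets and to ties in pressure. In a tie, the limits are convex combinations of equilibrium states on the basic sets of maximal pressure.

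\subsubsection{Non-uniformly hyperbolic equilibrium states}
Let $E$ be dominated, and let $\varphi$ be a continuous potential whose equilibrium state is unique and $E$-hyperbolic. Choose $\phi=\varphi+\psi_E$ on $\calR$. Then this equilibrium state is conditioned stochastically stable under every perturbation satisfying HN. Nothing is required of the other invariant measures. With $E=0$ this applies to expanding equilibrium states of local diffeomorphisms, such as those constructed in \cite{VV}.

\subsubsection{Neutral directions}
Suppose that all invariant measures have exponents $\le0$ on a dominated bundle $E$ and $\ge0$ on the quotient. For centred noise, (b) then holds for every continuous $\phi$. Examples are all toral automorphisms, time-one maps of Anosov flows, isometric extensions of Anosov diffeomorphisms, and intermittent $\mathcal C^1$ circle maps with $|T'|\ge1$.

\subsubsection{One-dimensional centre}
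Let $T$ be a diffeomorphism with a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ on $\calR$, where $\dim E^c=1$. For $t\in[0,1]$, the function
\[
\psi_t=\log|\det DT|_{E^u}|+t\log\|DT|_{E^c}\|
\]
is cohomologous to a geometric potential. Let $t_*$ minimise $p(t)=\Ptop(\phi-\psi_t)$ on $[0,1]$, and suppose that $\phi-\psi_{t_*}$ has a unique equilibrium state $\mu$, with centre exponent $\chi^c$.

Entropy is upper semicontinuous in this setting \cite{DFPV}, so $p$ is differentiable at $t_*$ and $p'(t_*)=-\chi^c$. Minimality gives $\chi^c\le0$ if $t_*=0$, $\chi^c\ge0$ if $t_*=1$, and $\chi^c=0$ otherwise. In each case $\int\psi_{t_*}\,\d\mu=\Sigma^+(\mu)$. Under HC we conclude that $\log\lambda_\e(\phi)\to\min_{[0,1]}p$ and $\nu_\e\to\mu$, with no assumption on the sign of $\chi^c$.

\section{Dominant quasi-ergodic measures}\label{sec:qem}

Fix $\e$ and write $\calP=\calP_{\e,\phi}$. The density bound gives $\|\calP^{n+1}1\|_\infty\le e^{\|\phi\|_\infty}D_\e\int_Y\calP^n1\,\d\Leb$. Therefore
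\begin{equation}\label{eq:leb}
\log\lambda_\e(\phi)=\lim_{n\to\infty}\frac1n\log\int_Y\calP^n1\,\d\Leb.
\end{equation}
The operator $\calP$ maps $\mathcal F_b(Y)$ into $\mathcal C^0(Y)$, and $\calP^2$ is compact. To see the latter, take a bounded sequence $f_n$ and pass to a subsequence that converges weak-$^*$ in $L^\infty(\Leb)$. Then $\calP f_n$ converges pointwise, hence in $L^1$, and so $\calP^2f_n$ converges uniformly.

\begin{proposition}\label{prop:exist}
If $\lambda_\e(\phi)>0$, there is a dominant quasi-ergodic measure. Every such measure $\nu$ satisfies
\begin{equation}\label{eq:tangent}
\log\lambda_\e(u)\ge\log\lambda_\e(\phi)+\int(u-\phi)\,\d\nu\qquad\text{for all }u\in\mathcal C^0(M).
\end{equation}
\end{proposition}

\begin{proof}
For bounded measurable $u$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\tfrac1n\log\calP_{\e,u}^n1(x)\ge\tfrac1n\log\calP^n1(x)+\E_x^\phi[\mathcal E_n(u-\phi)\mid\tau>n].
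\end{equation}
Taking upper limits at a suitable $x$ proves \eqref{eq:tangent}. We turn to existence.

Put $K=\calP/\lambda_\e(\phi)$. Call a non-empty closed set $Z\subset Y$ \emph{stable} if $K\1_{Y\setminus Z}=0$ on $Z$. Then $K$ induces an operator $K_Z$ on $\mathcal F_b(Z)$, with compact square and spectral radius at most $1$.

\step{1}{There is a stable set on which $1$ is an algebraically simple eigenvalue.}

The signed measures fixed by $K^*$ form a finite-dimensional space. By (A1) it contains a non-zero positive measure. Choose such a measure $\pi$ so that the space of fixed measures carried by $Z=\operatorname{supp}\pi$ has the least possible dimension. The function $K\1_{Y\setminus Z}$ is continuous and has $\pi$-integral zero, so $Z$ is stable. Also $r(K_Z)=1$.

No proper stable subset $Z'$ of $Z$ has $r(K_{Z'})=1$. Otherwise (A1) would give a fixed positive measure carried by $Z'$, contradicting minimality.

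Let $v$ be a real function with $K_Zv=v$. It is continuous and $K_Z|v|\ge|v|$. Integrating against $\pi$ shows that equality holds, so $v^+$ and $v^-$ are both fixed. If both were non-zero, then $Z'=\{v^+=0\}$ would be a proper stable subset of $Z$ carrying the non-zero fixed function $v^-$. This is impossible, so $v$ has constant sign, and $\pi(v)=0$ forces $v=0$.

The eigenspace is thus spanned by one function $g\ge0$, which we normalise by $\pi(g)=1$. Since $\pi$ annihilates the range of $K_Z-1$, there is no Jordan block.

\step{2}{The measure $\nu=g\pi$ is quasi-ergodic and dominant.}

If $x\in Z$ and $g(x)>0$, then $K^n1(x)\ge g(x)/\|g\|_\infty$, which gives dominance. Let $h\in\mathcal F_b(Y)$ and let $r_t$ be the spectral radius of $e^{th}K_Z$. By (A1), $r_t$ belongs to the spectrum. Moreover $|\log r_t|\le|t|\|h\|_\infty$. Hence (A2) gives $r_t=1+t\nu(h)+O(t^2)$. Now \eqref{eq:jensen} with $u=\phi+th$ yields
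\[
\limsup_n\ t\,\E_x^\phi[\mathcal E_n(h)\mid\tau>n]\le\log r_t.
\]
Divide by $t$ and let $t\to0$ from both sides. The conditioned averages converge to $\nu(h)$.
\end{proof}

\section{Volume estimates along a dominated bundle}\label{sec:volume}

\subsection{Charts and graphs}\label{sec:charts}

Fix a dominated bundle $E$ and an integer $L$ with $a_L\le b_L/2$. Write $G=T^L$, $a=a_L$ and $b=b_L$. Let $0<\eta\le\frac18\min b$ and $\theta=2d\eta/\min b$. For $x\in\calR$ and $0<\kappa\le1$ consider the chart
\[
\Psi_x(e,f)=\exp_x(\kappa^{-1}e+f),\qquad(e,f)\in E_x\times E_x^\perp,\qquad|(e,f)|=\max\{|e|,|f|\}.
\]
In these coordinates $DG_x$ is block triangular, with an off-diagonal block of size $O(\kappa)$. Choose $\kappa$ small and then $\delta_1>0$ small, so that uniform continuity of $DG$ and $E$ gives the following. If $x,x'\in\calR$, $\dist(Gx,x')\le\delta_1$ and $\dist_{\mathcal C^1}(\widetilde G,G)\le\delta_1$, then on the ball $|(e,f)|\le\delta_1$ we have
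\begin{equation}\label{eq:chart}
\Psi_{x'}^{-1}\widetilde G\Psi_x(e,f)=(Ae,Df)+R(e,f),\qquad\operatorname{Lip}R\le\eta,\quad|R(0)|\le\dist(\widetilde Gx,x').
\end{equation}
Here $A$ and $D$ are $DG|_{E_x}$ and $\overline{DG}_x$, each followed by an isometry. We extend $R$ to the whole space by composing it with the radial retraction onto the $\delta_1$-ball in each factor. This preserves its Lipschitz constant.

Let $x_0,\dots,x_q\in\calR$ and $\widetilde G_0,\dots,\widetilde G_{q-1}$ be such that \eqref{eq:chart} applies at every step. Denote the extended maps by $H_j=(A_j,D_j)+R_j$, and put $a_j=a(x_j)$, $b_j=b(x_j)$. Write $(e_j,f_j)$ for the orbit of $(e_0,f_0)$ under these maps, and set
\[
W_\rho=\{(e_0,f_0):|e_0|\le\rho,\ |f_q|\le\rho\}.
\]

\begin{lemma}\label{lem:graph}
The successive images of a plane $\{e_0\}\times E_{x_0}^\perp$ are graphs of $1$-Lipschitz maps $\gamma_j:E_{x_j}^\perp\to E_{x_j}$. The induced maps $\Phi_j:f_j\mapsto f_{j+1}$ satisfy $|\Phi_jf-\Phi_jf'|\ge(b_j-\eta)|f-f'|$. Moreover,
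\[
\Big|\log\operatorname{vol}(W_\rho)+\sum_{j<q}S_L\psi_E(x_j)\Big|\le q\theta+C_\rho,
\]
where $C_\rho$ depends only on $\rho$ and $d$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_j$ is $1$-Lipschitz. Then $\Phi_j-D_j$ is $\eta$-Lipschitz and $\|D_j^{-1}\|\le b_j^{-1}$. So $\Phi_j$ is a bi-Lipschitz bijection with the stated expansion. The image of the graph is a graph of slope at most $(a_j+\eta)/(b_j-\eta)\le1$. Almost everywhere, the Jacobian of $\Phi_j$ differs from $|\det D_j|=e^{S_L\psi_E(x_j)}$ by a factor between $(1-\eta/b_j)^d\ge e^{-\theta}$ and $(1+\eta/b_j)^d\le e^\theta$. Change variables in each plane and integrate over $e_0$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:transient}
For every open set $U\supset\calR$ there are $N$ and $\delta>0$ such that every $\delta$-chain in $Y$ has at most $N$ terms outside $U$.
\end{lemma}

\begin{proof}
For $z\in Y\setminus U$ there is $\delta_z>0$ such that no closed $\delta_z$-chain in $Y$ passes through $z$. Take a neighbourhood $B_z$ of $z$ on which $\dist(y,z)$ and $\dist(Ty,Tz)$ are at most $\delta_z/3$. A $(\delta_z/3)$-chain in $Y$ cannot visit $B_z$ twice, since replacing both visits by $z$ would give a closed $\delta_z$-chain. Cover $Y\setminus U$ by finitely many of these neighbourhoods.
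\end{proof}

Call $u\in\mathcal C^0(M)$ \emph{subcritical} if $\lambda_\e(u)\le1$ for all sufficiently small $\e$.

\begin{proposition}\label{prop:upper}
Every probability measure $\mu$ on $Y$ satisfies
\[
\sup\Big\{\int u\,\d\mu:u\text{ subcritical}\Big\}\ge I(\mu).
\]
\end{proposition}

\begin{proof}
Suppose first that $\mu$ is not invariant. For continuous $v$, put $u=v\circ T-v-1$. When $\e$ is small, $S_nu\le2\|v\|_\infty$ along every random orbit, so $u$ is subcritical. The integral $\int u\,\d\mu$ is unbounded above as $v$ varies.

Now let $\mu$ be invariant. Fix a dominated bundle $E$ and $\beta>0$, and extend $\psi_E$ continuously to $M$. It suffices to find a subcritical $u$ with $\int u\,\d\mu\ge\int\psi_E\,\d\mu-h_\mu(T)-4\beta$. We use the charts above with $\theta\le\beta$.

\step{1}{The volume of one itinerary.}

Let $\xi$ be a finite Borel partition of $M$ with $\mu(\partial\xi)=0$ and diameter at most $\delta$. Let $U$ be the open $\delta$-neighbourhood of $\calR$. For each atom meeting $U$, mark a point of $\calR$ within $2\delta$ of all its points. Fix a noise sequence $\w$ and write $y_i=T^i_\w y$. For a word $w\in\xi^n$, put
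\[
Z_w=\{y:y_i\in w_i\cap U\text{ for }0\le i<n\}.
\]
Suppose that $Z_w\neq\emptyset$. Let $q=\lfloor(n-1)/L\rfloor$, let $x_j$ be the marked point of $w_{jL}$, and let $\widetilde G_j$ be the $j$th block of $L$ random maps. If $\delta$ and $\e$ are small enough, independently of $n$, $w$ and $\w$, then:
\begin{itemize}
\item \eqref{eq:chart} applies at every step;
\item for $y\in Z_w$, the points $\Psi_{x_j}^{-1}(y_{jL})$ lie in the $\delta_1$-ball, so $\Psi_{x_0}^{-1}(Z_w)\subset W_{\delta_1}$;
\item for $y\in Z_w$, the sum of $\psi_E(y_i)$ over the $j$th block is within $\beta$ of $S_L\psi_E(x_j)$.
\end{itemize}
Lemma~\ref{lem:graph} now gives a constant $C$, independent of $n$, $w$ and $\w$, such that
\begin{equation}\label{eq:itinerary}
\int_{Z_w}\exp\sum_{i<n}\big(\psi_E(y_i)-2\beta\big)\,\d y\le C.
\end{equation}

\step{2}{Summing over itineraries.}

For $v\in\xi^\ell$, let $[v]=\bigcap_{i<\ell}T^{-i}v_i$. Choose $\ell$ so large that
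\[
\frac1\ell\Big(\log2-\sum_v\mu[v]\log\mu[v]\Big)\le h_\mu(T)+\beta.
\]
Define a probability vector by $p(v)=\frac12(\mu[v]+|\xi|^{-\ell})$, and put $s(v)=-\frac1\ell\log p(v)\ge0$. Then $\sum_v\mu[v]s(v)\le h_\mu(T)+\beta$. The functions
\[
s_\gamma(x)=\max\{s(v):\dist(T^ix,v_i)\le\gamma\text{ for all }i<\ell\}
\]
are upper semicontinuous. As $\gamma\to0$ they decrease to $\sum_vs(v)\1_{[v]}$ almost everywhere, because $\mu(\partial\xi)=0$. Hence there are $\gamma>0$ and a continuous $\bar s\ge s_\gamma$ with $\int\bar s\,\d\mu\le h_\mu(T)+2\beta$.

For small $\e$, every random orbit satisfies $\dist(T^iy_k,y_{k+i})\le\gamma$ for $i<\ell$. So for $y\in Z_w$ and $k\le n-\ell$ we have $\bar s(y_k)\ge s(w_k,\dots,w_{k+\ell-1})$. Group the indices $k$ by their residue modulo $\ell$ and apply H\"older's inequality:
\[
\sum_{w\in\xi^n}\prod_{k=0}^{n-\ell}p(w_k,\dots,w_{k+\ell-1})^{1/\ell}
\le\prod_{r=0}^{\ell-1}\Big(\sum_{w\in\xi^n}\prod_{k\equiv r}p(w_k,\dots,w_{k+\ell-1})\Big)^{1/\ell}\le|\xi|^{2\ell}.
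\]
The last inequality holds because the blocks in one residue class are disjoint and leave at most $2\ell$ letters free. Put $u=\psi_E-2\beta-\bar s$, which has the required integral. Summing \eqref{eq:itinerary} over $w$ and averaging over $\w$ gives
\begin{equation}\label{eq:run}
\int_M\E_y\big[e^{S_nu}\1_{\{X_0,\dots,X_{n-1}\in U\}}\big]\,\d y\le C'\qquad\text{for all }n\ge1.
\end{equation}

\step{3}{The function $u$ is subcritical.}

For small $\e$, Lemma~\ref{lem:transient} shows that a surviving path has at most $N$ terms outside $U$. Split $\calP_{\e,u}^n1(x)$ according to the set of times $1\le i<n$ at which $X_i\notin U$. There are at most $(n+1)^N$ possibilities. At these times and at time $0$, bound the weight by $e^{\|u\|_\infty}$. The other times form at most $N+1$ runs inside $U$. Conditionally on the past, the first point of a run has density at most $D_\e$. By \eqref{eq:run} and the Markov property, each run therefore contributes a factor at most $D_\e C'$. Hence $\|\calP_{\e,u}^n1\|_\infty\le C_\e(n+1)^N$, and $\lambda_\e(u)\le1$.
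\end{proof}

\subsection{The lower bound for hyperbolic measures}

\begin{proposition}\label{prop:hyp}
If $E$ is dominated and $\mu$ is $E$-hyperbolic, then
\[
\liminf_{\e\to0}\log\lambda_\e(\phi)\ge h_\mu(T)+\int(\phi-\psi_E)\,\d\mu.
\]
\end{proposition}

\begin{proof}
When both bundles are non-zero, $\frac1L\log a_L$ and $\frac1L\log b_L$ converge in $L^1(\mu)$, by Kingman's theorem, to a negative and a positive constant respectively. We can therefore choose $L$ as in Section~\ref{sec:charts}, and an ergodic component $\mu'$ of $\mu$ for $G=T^L$, with $\int\log a\,\d\mu'<0<\int\log b\,\d\mu'$. If one of the bundles is zero, the corresponding inequality holds by our conventions. Since $\mu=\frac1L\sum_{i<L}T^i_*\mu'$, we have
\[
h:=h_{\mu'}(G)=Lh_\mu(T),\qquad J:=\int S_L(\phi-\psi_E)\,\d\mu'=L\int(\phi-\psi_E)\,\d\mu.
\]
Fix $\beta>0$. Choose $\eta,\chi>0$ so that $\theta\le\beta$, $\int\log(a+2\eta)\,\d\mu'<-\chi$ and $\int\log(b-\eta)\,\d\mu'>\chi$.

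\step{1}{A family of orbit segments.}

Take $\delta>0$ small. For small $\e$, a random orbit that starts within $\delta$ of $x\in\calR$ then stays in $Y$ for $L$ steps, and its sum of $\phi$ over these steps is within $\beta$ of $S_L\phi(x)$.

Let $(\widehat G,\widehat\mu)$ be the natural extension of $(G,\mu')$. Its points are full $G$-orbits $(z_i)_{i\in\Z}$ in $\calR$. Decrease $\delta$ if necessary. By Birkhoff's theorem and (A3), there are $K\ge1$ and a set $\mathcal B$ with $\widehat\mu(\mathcal B)>0$ whose orbits satisfy
\begin{equation}\label{eq:pesin}
\prod_{i=0}^{n-1}(a(z_i)+2\eta)\le Ke^{-\chi n},\qquad\prod_{i=1}^n(b(z_{-i})-\eta)^{-1}\le Ke^{-\chi n}\qquad(n\ge0),
\end{equation}
and, for $n\ge K$,
\[
\mu'(B_n(z_0,3\delta))\le e^{-n(h-\beta)},\qquad\sum_{i<n}S_L(\phi-\psi_E)(z_i)\ge n(J-\beta).
\]
Here $B_n$ denotes a closed Bowen ball for $G$.

Choose $\rho>0$ with $6K\rho\le\delta_1$ and $12K\rho/\kappa<\delta$. After shrinking $\mathcal B$, we may assume that all the points $z_0$ lie in a set of diameter at most $\rho/8$. By ergodicity, $\widehat\mu(\mathcal B\cap\widehat G^{-n}\mathcal B)\ge\widehat\mu(\mathcal B)^2/2$ for infinitely many $n$. Fix such an $n$, large enough that $Ke^{-\chi n}\le\frac14$, that $n\ge K$ and that $e^{-n\beta}\le\widehat\mu(\mathcal B)^2/2$. Let $\Gamma$ be a maximal family of orbits in this intersection whose points $z_0$ are $(n,3\delta)$-separated. Their Bowen balls cover the projection of the intersection, so $|\Gamma|\ge e^{n(h-2\beta)}$.

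\step{2}{Following a concatenation.}

Concatenate $k$ segments $(z_0,\dots,z_{n-1})$ from $\Gamma$, and append the point $z_n$ of the last one. This gives $x_0,\dots,x_q$ with $q=kn$. Fix any noise sequence and use its blocks of $L$ maps in \eqref{eq:chart}. The numbers $\sigma_j=|R_j(0)|$ are $o(1)$ as $\e\to0$, except at the last step of a segment, where $\sigma_j\le\rho/4$.

Take $(e_0,f_0)\in W_\rho$, and put $\alpha_j=|\gamma_j(0)|$ and $t_j=|f_j|-\alpha_j$. The image of $(\gamma_j(0),0)$ under $H_j$ has components of norm at most $(a_j+\eta)\alpha_j+\sigma_j$ and $\eta\alpha_j+\sigma_j$. By Lemma~\ref{lem:graph},
\[
\alpha_{j+1}\le(a_j+2\eta)\alpha_j+2\sigma_j,\qquad|f_{j+1}|\ge(b_j-\eta)|f_j|-\eta\alpha_j-\sigma_j.
\]
Subtracting, and using $a_j+3\eta\le b_j-\eta$, we obtain
\[
t_j\le(b_j-\eta)^{-1}(t_{j+1}+3\sigma_j).
\]
In what follows the $o(1)$ terms depend on $n$ but not on $k$.

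Suppose that $\alpha\le\rho$ at the start of a segment. By \eqref{eq:pesin}, $\alpha\le K\rho+o(1)$ along the segment, and $\alpha\le\rho/4+\rho/2+o(1)\le\rho$ at the start of the next one. Suppose that $t\le\rho$ at the end of a segment. By the second bound in \eqref{eq:pesin}, applied to $\widehat G^nz\in\mathcal B$, we have $t\le\frac74Ke^{-\chi i}\rho+o(1)$ at $i$ steps before the end. In particular $t\le\rho$ at the start.

Since $\alpha_0\le\rho$ and $t_q\le\rho$, induction gives $\alpha_j,t_j\le2K\rho$ for all $j$, provided $\e$ is small. Thus $|f_j|\le4K\rho$ and $|e_j|\le\alpha_j+|f_j|\le6K\rho$. The orbit never leaves the balls on which $H_j$ represents the random dynamics. Consequently $\dist(T_\w^{jL}y,x_j)<\delta$ for all $y\in\Psi_{x_0}(W_\rho)$ and all $j\le q$.

\step{3}{Conclusion.}

For a fixed noise sequence, different concatenations give disjoint sets $\Psi_{x_0}(W_\rho)$, and all their points survive up to time $knL$. By Lemma~\ref{lem:graph},
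\[
\int_Y\calP_{\e,\phi}^{knL}1\,\d\Leb\ge c\,|\Gamma|^ke^{kn(J-3\beta)},
\]
with $c>0$ independent of $k$. So \eqref{eq:leb} gives $L\log\lambda_\e(\phi)\ge h+J-5\beta$ for all small $\e$. Let $\beta\to0$.
\end{proof}

\section{The lower bound for centred noise}\label{sec:centred}

In this section we assume HC. We use neither domination nor the invertibility of $DT$. The idea is to keep the random orbit within $O(\e)$ of a true orbit, where the dynamics is almost linear. The next lemma bounds the cost of doing so. It shows that controlling the noise at $O(\sqrt N)$ well-chosen times is enough to cancel its effect at all the other times.

Choose $\rho,c_0>0$ so that the density of $\zeta_0$ is at least $c_0$ on $[-\rho,\rho]^m$.

\begin{lemma}\label{lem:ball}
Let $B_0,\dots,B_{N-1}$ be $d\times m$ matrices. Suppose that the convex hull of their columns and of the negatives of these columns contains the ball of radius $c_1>0$. Let $\Delta$ be the largest absolute value of the determinant of $d$ columns. Then, for $0<r\le1$ and $|w_0|_\infty\le\rho/4$,
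\[
\P\Big[\Big|B_0w_0+\sum_{j<N}B_j\zeta_j\Big|<r\Big]\ge e^{-C\sqrt N}\,\frac{r^d}{\Delta}.
\]
The constant $C$ depends only on $d$, $c_1$ and the law of $\zeta_0$.
\end{lemma}

\begin{proof}
We call $j$ the \emph{time} of a column of $B_j$. Let $K=\lceil C_1\sqrt N\rceil$, with $C_1$ to be chosen, and put $J_0=\{0\}$. For $k=1,\dots,K$, consider the columns whose times are not in $J_0\cup\dots\cup J_{k-1}$. Among them choose a basis $\mathcal B_k$ of their span, of maximal volume, and let $J_k$ be the set of its times. The basis may be empty. By Cramer's rule, as in the construction of Auerbach bases, all the columns considered at stage $k$ have coordinates in $[-1,1]$ with respect to $\mathcal B_k$. The set $J=J_0\cup\dots\cup J_K$ has at most $dK+1$ elements.

Let $Z=\sum_{j\notin J}B_j\zeta_j$. Each coordinate of $Z$ in $\mathcal B_K$ is a sum of at most $N$ independent, centred, uniformly bounded terms. By Chebyshev's inequality, with probability at least $\frac12$ all these coordinates are at most $C_2\sqrt N$ in absolute value. On this event the coordinates of $Z$ in each $\mathcal B_k$ are at most $dC_2\sqrt N$. Averaging these $K$ expressions, which involve disjoint sets of times, we get
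\[
Z=\sum_{j\in J\setminus\{0\}}B_jw_j,\qquad|w_j|_\infty\le dC_2\sqrt N/K\le\rho/4,
\]
if $C_1$ is large enough.

Condition on $(\zeta_j)_{j\notin J}$ in this event, and write $\zeta_j=u_j-w_j$ for $j\in J$. The vector in the statement becomes $\mathbf Bu=\sum_{j\in J}B_ju_j$. The conditional probability is therefore at least $c_0^{|J|}\operatorname{vol}(A)$, where
\[
A=\{u\in[-\rho/2,\rho/2]^{m|J|}:|\mathbf Bu|<r\}.
\]
Let $v_1,\dots,v_d$ be columns attaining $\Delta$, and put $\Pi=\{\sum t_iv_i:|t_i|\le1\}$. This set has volume $2^d\Delta$. It contains every column, and hence the ball of radius $c_1$. The map $\mathbf B$ sends the cube $Q=[-\rho/4,\rho/4]^{m|J|}$ into $mN\rho\,\Pi$.

Take a grid of cubes of diameter $r/2$ in $\R^d$. Those that meet $mN\rho\,\Pi$ lie in $(mN\rho+c_1^{-1})\Pi$, so there are at most $C_3N^d\Delta/r^d$ of them. One of them has a preimage $Q'\subset Q$ of volume at least $(\rho/2)^{m|J|}r^d/(C_3N^d\Delta)$. For any $u'\in Q'$ we have $Q'-u'\subset A$. Since $|J|=O(\sqrt N)$, the lemma follows.
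\end{proof}

\begin{proposition}\label{prop:centred}
For every $\mathcal C^1$ map $T$, Hypothesis HC implies $\liminf_{\e\to0}\log\lambda_\e(\phi)\ge\underline P$.
\end{proposition}

\begin{proof}
Put $f_n(x)=\log\max_{0\le k\le d}\|\wedge^kDT^n_x\|$. These functions are continuous, non-negative and subadditive. Fix $L\ge1$ and let $\varphi_L=f_L/L$. Cutting an orbit into blocks of length $L$ in the $L$ possible ways, and averaging, gives
\begin{equation}\label{eq:subadd}
f_n\le S_n\varphi_L+2L\|f_1\|_\infty\qquad\text{for all }n.
\end{equation}

\step{1}{Returning to a ball of radius $r\e$.}

For $x\in\calR$ and $N\ge1$, put $x_j=T^jx$ and
\[
B_j=DT^{N-1-j}_{x_{j+1}}\,\partial_\w F(0,x_j),\qquad0\le j<N.
\]
The columns of $B_{N-1}=\partial_\w F(0,x_{N-1})$ already satisfy the assumption of Lemma~\ref{lem:ball}, with $c_1$ independent of $x$ and $N$.

Any $d$ columns have the form $DT^{N-j_i}_{x_{j_i}}v_i$, where $1\le j_1\le\dots\le j_d\le N$ and the $v_i$ are uniformly bounded. Their exterior product can be built in stages: transport $v_1$ to time $j_2$, multiply by $v_2$, transport the result to time $j_3$, and so on. With $j_{d+1}=N$, this and \eqref{eq:subadd} give
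\[
\Delta\le C\max_{j_1\le\dots\le j_d}\ \prod_{i=1}^d\big\|\wedge^iDT^{j_{i+1}-j_i}_{x_{j_i}}\big\|\le e^{C_L+S_N\varphi_L(x)}.
\]

Choose $r\in(0,1]$, independent of $x$ and $N$, so that whenever $|v|\le r$ we can write $DT_xv=\partial_\w F(0,x)w_0$ with $|w_0|_\infty\le\rho/4$. Then $DT^N_xv=B_0w_0$. If $X_0=\exp_x(\e v)$, differentiability of $F$ gives
\[
\exp_{x_N}^{-1}(X_N)=\e\Big(B_0w_0+\sum_{j<N}B_j\zeta_j\Big)+o(\e),\qquad\dist(X_j,x_j)\le C_N\e\quad(j\le N).
\]
For fixed $N$, these estimates are uniform in $x$, $v$ and the noise. Apply Lemma~\ref{lem:ball} with radius $r/2$ and increase $C$. For all $\e$ small in terms of $N$, all $x\in\calR$ and all $y\in B(x,r\e)$, we obtain
\begin{equation}\label{eq:return}
\P_y\big[X_N\in B(T^Nx,r\e)\big]\ge\exp\big(-C\sqrt N-C_L-S_N\varphi_L(x)\big).
\end{equation}

\step{2}{Summing over separated orbits.}

Fix $\beta>0$. Take $\delta>0$ so small that the $\delta$-neighbourhood of $\calR$ lies in $Y$, and that $\phi$ changes by at most $\beta$ over distances up to $\delta$. Let $C_N\e<\delta$ and $n=qN$, and let $\Gamma\subset\calR$ be $(n,2\delta)$-separated.

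For $x\in\Gamma$, consider the paths with $X_{iN}\in B(T^{iN}x,r\e)$ for $0\le i\le q$. They stay at distance less than $\delta$ from the orbit of $x$. So they survive, and different points of $\Gamma$ give disjoint sets of paths. By \eqref{eq:return} and the Markov property,
\[
\int_Y\calP_{\e,\phi}^n1\,\d\Leb\ge c_\e\,e^{-n\beta-q(C\sqrt N+C_L)}\sum_{x\in\Gamma}e^{S_n(\phi-\varphi_L)(x)},
\]
with $c_\e>0$ independent of $n$. Take the supremum over $\Gamma$ and use \eqref{eq:leb}. Let $q\to\infty$, then $\e\to0$, then $N\to\infty$, and finally $\delta,\beta\to0$. For every invariant $\mu$, this yields
\[
\liminf_{\e\to0}\log\lambda_\e(\phi)\ge\Ptop(\phi-\varphi_L)\ge h_\mu(T)+\int\phi\,\d\mu-\frac1L\int f_L\,\d\mu.
\]
By (A4), $\frac1L\int f_L\,\d\mu\to\Sigma^+(\mu)$ as $L\to\infty$.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\subsection{Growth rates and conditioned stochastic stability}

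\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Items (i), (iii) and (iv) are Propositions~\ref{prop:exist}, \ref{prop:hyp} and~\ref{prop:centred}. For (ii), let $u$ be subcritical. By \eqref{eq:tangent},
\[
\log\lambda_{\e_k}(\phi)\le\int(\phi-u)\,\d\nu_{\e_k}
\]
for large $k$. Let $k\to\infty$, and optimise over $u$ using Proposition~\ref{prop:upper}. The bound by $\overline P$ then follows from (i) and weak-$^*$ compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (a) or (b), Theorem~\ref{thm:bounds} gives $\liminf\log\lambda_\e(\phi)\ge P$. The upper limit is at most $\overline P\le P$ by \eqref{eq:order}. This proves (i), and shows that dominant quasi-ergodic measures exist for small $\e$.

An accumulation point $\nu$ satisfies $P\le\int\phi\,\d\nu-I(\nu)$. So it is invariant, and $P\le h_\nu(T)+\int(\phi-\psi)\,\d\nu$. This proves (ii).

For (iii), note that each probability measure $\mu\notin\mathcal V$ on $Y$ has $\int\phi\,\d\mu-I(\mu)<P$. By Proposition~\ref{prop:upper}, some subcritical $u$ then satisfies $\int(\phi-u)\,\d\mu<P$. By compactness, there are subcritical $u_1,\dots,u_k$ and $c>0$ such that $\min_i\int(\phi-u_i)\,\d\mu\le P-3c$ for all $\mu\notin\mathcal V$. Hence
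\[
\E_x\big[e^{S_n\phi}\1_{\{\tau>n,\ \mathcal E_n\notin\mathcal V\}}\big]\le e^{n(P-3c)}\sum_{i=1}^k\|\calP_{\e,u_i}^n1\|_\infty.
\]
For small $\e$ the last sum grows subexponentially. By (i) and \eqref{eq:leb}, $\int_Y\calP_{\e,\phi}^n1\,\d\Leb\ge e^{n(P-c)}$ for small $\e$ and large $n$. Dividing gives (iii).
\end{proof}

\subsection{An Axiom A diffeomorphism with a cycle}

The example is a skew product over a horseshoe, in the spirit of \cite{DHRS}. Deterministic orbits cannot go round its cycle, because they arrive on the wrong side of a saddle. Noise moves them to the right side at bounded cost, as in noisy heteroclinic networks \cite{Bakhtin}.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
\step{1}{The map.}

Choose increasing $\mathcal C^\infty$ diffeomorphisms $f_0,g$ of $\R$ that commute with $c\mapsto c+4$ and have only hyperbolic fixed points, as follows.
\begin{itemize}
\item The fixed points of $f_0$ in $[-1,3)$ are $-1,0,1,2$, alternately attracting and repelling. Also $f_0(c)=2c$ near $0$ and $f_0(c)=(1+c)/2$ near $1$.
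\item The fixed points of $g$ in $[-1,3)$ are $-1$, attracting, and $2$, repelling. Also $g(c)=c-1$ near $1$.
\end{itemize}
Put $f_1=g+4$, and let $f_0,f_1$ act on $\mathbb S^1=\R/8\Z$. Choose $\sigma>2$ with $2/\sigma\le f_i'\le\sigma/2$.

Let $\mathsf h:\mathbb S^2\to\mathbb S^2$ be Smale's horseshoe map, whose chain recurrent set consists of a sink, a source and a horseshoe $\Lambda$. We take the usual affine model on the square $[-1,1]^2$. There are two disjoint strips $V_i=[-1,1]\times I_i$, with $I_i\subset(-1,1)$, near which $\mathsf h$ is affine and diagonal with rates $\sigma^{-1}$ and $\sigma$. Each $\mathsf h(V_i)$ is a full vertical strip that avoids the vertical sides of the square. An orbit that leaves $V_0\cup V_1$ never returns to it. Let $b_0$ be the fixed point in $V_0$.

Define $T(b,c)=(\mathsf h(b),f_b(c))$, where $f_b$ is a smooth convex combination of the lifts $f_0$ and $f_1$. We take $f_b=f_i$ near $V_i$, and $f_b=f_0$ near the sink and the source.

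\step{2}{$T$ satisfies Axiom A.}

Over the sink and the source, the chain recurrent set consists of finitely many hyperbolic fixed points. The sets $\Lambda\times\{-1,3\}$ and $\Lambda\times\{2,6\}$ are hyperbolic and have dense periodic points.

Consider any other point $(b,c)$ with $b\in\Lambda$. An orbit that starts near it and returns near it has its base coordinate in $V_0\cup V_1$ in between. Modulo $4$, its fibre coordinate is therefore moved only by $f_0$ and $g$. On each of $(-1,0)$, $(1,2)$ and $(2,3)$ these two increasing maps move points in the same direction. So $(b,c)$ is wandering when $c$ lies in one of these intervals modulo $4$.

It remains to consider $c\in[0,1]$ modulo $4$. A returning orbit must use $f_1$ an even number of times, since $f_1$ exchanges the intervals $(-1,2)$ and $(3,6)$. Suppose that it uses $f_1$ at least twice, and read the fibre coordinate modulo $4$ in $(-1,2)$. After the first use it is less than $1$, and it stays so. After the second use it is negative, and it stays so. This excludes a return if $c>0$. If $c=0$, the coordinate is already negative after the first use, so it is less than $g(0)<0$ after the second. This again excludes a return.

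Returning orbits thus use only $f_0$, which forces $b=b_0$ and $c\in\{0,1\}$ modulo $4$. The remaining non-wandering points are the four saddles in
\[
\mathsf P=\{b_0\}\times\{0,4\},\qquad\mathsf Q=\{b_0\}\times\{1,5\}.
\]
So $T$ satisfies Axiom~A. These saddles form the cycle $0\to1\to4\to5\to0$.

\step{3}{The potential and the upper bound.}

Let $z$ be a saddle lying over the sink. Choose a smooth $\phi$ with $\phi=\log(2\sigma)$ near $\mathsf P$, with $\phi=\log\sigma$ near $\mathsf Q$, and with $\phi(z)=\log|\det DT|_{E^u_z}|+\frac14\log2$. On all other basic sets let $\phi$ be a very negative constant. The points of $\mathsf P$ and $\mathsf Q$ then have pressure $0$, the point $z$ has pressure $\frac14\log2$, and the other basic sets have negative pressure. This proves (i).

Over $\Lambda$, let $E_1$ be the contracting direction of $\mathsf h$, and let $E_2$ be its sum with the fibre direction. At the other points of $\calR$, let both be the stable space. Both bundles are dominated, and
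\[
\phi-\psi_{E_1}=\begin{cases}0&\text{on }\mathsf P,\\ \log2&\text{on }\mathsf Q,\end{cases}\qquad
\phi-\psi_{E_2}=\begin{cases}\log2&\text{on }\mathsf P,\\ 0&\text{on }\mathsf Q.\end{cases}
\]
Thus $\phi-\frac12(\psi_{E_1}+\psi_{E_2})$ has pressure $\frac12\log2$, and its equilibrium states are carried by $\mathsf P\cup\mathsf Q$. In particular $\overline P\le\frac12\log2$.

If $\int\phi\,\d\nu-I(\nu)\ge\frac12\log2$, then $\nu$ is one of these equilibrium states. Using $E_1$ and $E_2$ separately gives $\nu(\mathsf Q)\ge\frac12$ and $\nu(\mathsf P)\ge\frac12$. By Theorem~\ref{thm:bounds}(ii), items (ii) and (iii) will follow once we show that $\liminf\log\lambda_\e(\phi)\ge\frac12\log2$.

\step{4}{The noise follows the cycle.}

Take $m$ smooth vector fields that span every tangent space. Near $[-1,1]^2\times\mathbb S^1$, let the first three be the coordinate fields and let the others vanish. Let $F(\w,\cdot)$ be $T$ followed by the time-one map of their linear combination with coefficients $\w$. Let $\zeta_n$ be uniform on $[-1,1]^m$. Then HC holds. Over $V_0\cup V_1$ the noise is additive, with independent coordinates.

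Put $k=\lceil\log_2(1/\e)\rceil$ and $\ell=2k+C_0$, where $C_0$ is a large constant. Prescribe the base itinerary $0^\ell1\,0^\ell1\cdots$. For small $\e$ and every realisation of the base noise, the points that follow this itinerary for $n$ steps have area at least $c\sigma^{-n}$. Indeed, the base maps are affine, and each perturbed image of a strip still crosses both strips. In each period, all but $O(1)$ of the base iterates lie in any fixed neighbourhood of $b_0$.

Given the itinerary, the fibre coordinate modulo $4$ evolves by $f_0$ or $g$, plus $\e\zeta'$. The variables $\zeta'$ are uniform on $[-1,1]$ and independent of the base. Start a period with $|c|\le\e/4$, and consider the following four stages.
\begin{itemize}
\item Require $\zeta'\ge\frac34$ in the first two steps. Then $c\in[\frac54\e,4\e]$.
\item Impose nothing until time $\ell-3$. Near $0$, the quantity $c-\e$ at least doubles at each step and $c+\e$ at most doubles. So the orbit spends $k+O(1)$ steps near $0$, and reaches the linear region around $1$ in $O(1)$ further steps. There $|c-1|$ is replaced at each step by at most $\frac12|c-1|+\e$. If $C_0$ is large, then $|c-1|\le3\e$ at time $\ell-3$.
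\item Require $|\zeta'|\le\frac18$ in the next three steps. Then $|c-1|\le\frac34\e$.
\item The last step applies $g$, and gives $|c|\le\e/4$ again with probability $\frac14$.
\end{itemize}
Each period is therefore completed with probability at least some $p_0>0$ independent of $\e$. It contains $k+O(1)$ steps near $\mathsf P$, $k+O(1)$ steps near $\mathsf Q$, and $O(1)$ other steps. Its weight is at least $\sigma^{\ell+1}2^ke^{-O(1)}$. The power of $\sigma$ cancels the loss of area in the base. By \eqref{eq:leb},
\[
\log\lambda_\e(\phi)\ge\frac{k\log2-O(1)}{\ell+1}\longrightarrow\frac12\log2\qquad\text{as }\e\to0.\qedhere
\]
\end{proof}

\appendix
\section{Standard results used in the proofs}\label{sec:app}

Besides the ergodic theorems and the variational principle for pressure \cite{Walters}, we use the following.

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Positive operators} \cite{Schaefer}. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum. If the operator has a compact power and non-zero spectral radius, then the operator and its dual both have non-zero positive eigenvectors for this value. We apply the second statement on spaces of continuous functions.

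\item \emph{Analytic perturbation} \cite{Kato}. Let $K_t$ be an analytic family of bounded operators. Suppose that $1$ is an isolated, algebraically simple eigenvalue of $K_0$, with right and left eigenvectors $g$ and $\pi$ normalised by $\pi(g)=1$. For small $t$, the spectrum of $K_t$ near $1$ is a single eigenvalue, equal to $1+t\,\pi(K_0'g)+O(t^2)$.

\item \emph{Local entropy} \cite{BK}. Let $G$ be a continuous map of a compact metric space, and let $\mu$ be ergodic with finite entropy. For $\mu$-almost every $x$,
\[
\lim_{\delta\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\delta))=h_\mu(G).
\]

\item \emph{Exterior powers} (Kingman and Oseledets; see \cite{Walters}). For a $\mathcal C^1$ map $T$ and an invariant probability measure $\mu$,
\[
\Sigma^+(\mu)=\lim_{n\to\infty}\frac1n\int\log\max_{0\le k\le d}\|\wedge^kDT^n\|\,\d\mu.
\]
\end{enumerate}

\end{document}
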